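\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Repulsion Exponent and Mode Spacing in Random Lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the laws of mode repulsion in a random laser from the multimode rate equations, keeping gain saturation to all orders. The probability that given modes lase together is bounded above and below by multiples of the Gram determinant of the holes they burn. This determinant contains both spatial and spectral repulsion. For modes with a common spatial pattern, spectral hole burning raises the level repulsion exponent from $\beta$ to $\beta+2$. In a flat inhomogeneous band with $N$ passive modes, the mean spacing of the lasing lines is asymptotically $2\pi\alpha\gamma/(d\ln N)$, independent of the pump. Here $\gamma$ is the homogeneous half width, $d$ counts the independent intensity patterns in the pumped region, and $\alpha$ is the edge exponent of the threshold distribution. The homogeneous linewidth is therefore not a lower limit on the spacing. Asymptotically, no gap exceeds $2d$ mean spacings.
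\end{abstract}

\maketitle

Multiple scattering gives a random laser many resonances with irregular frequencies and lifetimes, and only some of them lase. Gain saturation makes the selection, so the lasing spectrum need not share the statistics of the passive one. Cao \emph{et al.} \cite{cao} found nearly equidistant lines in a dye-doped scattering polymer, with a spacing that stops changing at strong pumping. They attributed this to holes burned in the inhomogeneously broadened gain, and concluded that the homogeneous linewidth limits the spacing. Repulsion has since been examined in further experiments \cite{mol,wu} and in time-domain, random-matrix, third-order and self-consistent calculations \cite{jia04,zai07,zds,tur}. Some of the spacing distributions resemble the Wigner surmise and others do not \cite{rev}. The number of lasing modes has been studied mainly for homogeneous broadening \cite{mis,jia00,zai06}. For spectral hole burning in a random laser, we know of no derivation of the repulsion exponent or of the density of lines.

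In this letter we obtain both. We first prove a determinant law for coexistence, which holds for any spatial patterns and any broadening. We then find the number of lasing lines in a broad band, including its leading constant, with spatial and spectral hole burning acting together.

Consider $N$ passive modes with frequencies $\omega_m$, intensity patterns $u_m(x)$ in the pumped region, and thresholds $\kappa_m\ge1$. The unit of threshold is the floor set by absorption. A molecule at position $x$ with transition frequency $\nu$ couples to mode $m$ with strength $f_m=u_m(x)\ell(\nu-\omega_m)$, where $\ell$ is a Lorentzian of half width $\gamma$. The pump is a measure $\mu$ on $(x,\nu)$ of finite mass $\mu_0$. We use the standard rate equations \cite{sie,mis}
\begin{equation}
\dot I_m=c_m(g_m-\kappa_m)I_m,\qquad g_m=\int\frac{f_m\,d\mu}{1+S},\qquad S=\sum_m I_mf_m ,
\label{rate}
\end{equation}
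with $c_m>0$. They neglect beating and frequency pulling, so they apply when line separations exceed the resonance widths and the decay rate of the inversion. We assume that the $f_m$ are bounded by $f_{\max}$ and linearly independent in $L^2(\mu)$. For a continuous inhomogeneous profile, distinct frequencies guarantee independence.

These equations have a variational structure familiar from resource competition \cite{mac}. The function $F=\int\ln(1+S)\,d\mu-\sum_m\kappa_mI_m$ has gradient $g_m-\kappa_m$ and Hessian $-\chi$, where $\chi_{ij}=\int f_if_j(1+S)^{-2}d\mu$ is positive definite. It has a unique maximum $I^*$ on $I\ge0$, characterized by
\begin{equation}
g_m\le\kappa_m\ \text{ for all } m,\qquad g_m=\kappa_m\ \text{ if } I_m>0 .
\label{kkt}
\end{equation}
Along any trajectory with positive intensities $F$ is nondecreasing. The function $U=\sum_m(I_m-I_m^*\ln I_m)/c_m$ is bounded below, and concavity gives $\dot U\le F(I)-F(I^*)$. Hence the trajectory tends to $I^*$. We work in this state and call a mode lasing if $I_m>0$. Equation (\ref{kkt}) implies
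\begin{equation}
\sum_m\kappa_mI_m=\int\frac{S\,d\mu}{1+S}\le\mu_0 .
\label{sum}
\end{equation}

We begin with the repulsion of a given set $A$ of $k$ modes. Let $\Gamma_A=\det(\int f_if_j\,d\mu)_{i,j\in A}$.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix all frequencies and patterns, and let the thresholds be independent with a bounded density $p$. Then}
\begin{equation}
c\,\Gamma_A\ \le\ {\rm Prob}(\text{all modes of $A$ lase})\ \le\ \frac{(\mu_0\|p\|_\infty)^k}{k!}\,\Gamma_A .
\label{det}
\end{equation}
\emph{For the lower bound, assume that $p$ is continuous and positive on $(1,\infty)$ and that $\int f_i\,d\mu\ge1+2\delta$ for $i\in A$, with $\delta>0$. The constant $c>0$ depends only on $N,p,\delta,\mu_0$ and $f_{\max}$.}
\medskip

That a small Jacobian narrows the range of coexistence is known in ecology \cite{mes}. Equation (\ref{det}) makes this a two-sided estimate that allows for all other modes switching on and off.

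To prove the upper bound, fix the thresholds outside $A$. Let $E$ be the set of $\kappa_A$ for which all of $A$ lases. The map $\kappa_A\mapsto I_A$ is one-to-one on $E$: given $I_A$, maximizing $F$ fixes the other intensities, and then $\kappa_A=g_A$. Split $E$ according to the full lasing set $B\supseteq A$. On each piece the map is the restriction of a smooth map with Jacobian matrix $-(\chi_B^{-1})_{AA}$. The Schur complement formula gives $(\chi_B^{-1})_{AA}\ge\chi_A^{-1}$, and $\chi_A$ is at most the Gram matrix. So the Jacobian determinant has modulus at least $1/\Gamma_A$. By Eq.~(\ref{sum}) the image lies in a simplex of volume $\mu_0^k/k!$. Thus $E$ has volume at most $\Gamma_A\mu_0^k/k!$, which proves the bound.

For the lower bound, require $\kappa_m>\mu_0f_{\max}$ for all $m\notin A$. This has positive probability and keeps those modes dark. The conditional probability that all of $A$ lases is then $\int\det\chi_A\prod_{i\in A}p(g_i)\,d^kI$. Restrict the integral to $0<I_i<I_0$, where $1+kI_0f_{\max}=(1+2\delta)/(1+\delta)$. There $1+\delta\le g_i\le\mu_0f_{\max}$ and $\det\chi_A\ge4^{-k}\Gamma_A$, which completes the proof.

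Now let $\mu$ be the product of a spatial pump profile and a spectral density $\rho(\nu)$. For two modes, $\Gamma_A\propto1-O_x^2O_\nu^2$, where $O_x$ and $O_\nu$ are the normalized overlaps of the patterns and of the Lorentzians. With homogeneous broadening $O_\nu=1$, and the repulsion is purely spatial. For a very broad inhomogeneous line,
\begin{equation}
\Gamma_A\propto1-\frac{O_x^2}{[1+(\omega_1-\omega_2)^2/4\gamma^2]^2}.
\end{equation}
Spectral repulsion is thus complete only if the patterns coincide. The two kinds of repulsion reported in Ref.~\cite{cao} are limits of this one determinant.

For modes with a common pattern, replace the $k$ Lorentzians by their successive divided differences in $\omega$. This triangular transformation extracts the factor $\prod_{i<j}(\omega_i-\omega_j)^2$ from $\Gamma_A$. The remaining Gram determinant is continuous in the frequencies. It stays positive when they merge, because the merged functions have poles of different positions or orders and remain independent. The constants in Eq.~(\ref{det}) are uniform in the frequencies of the other modes, so we may average over them. For any passive spectrum drawn independently of the thresholds, the $k$-point correlation functions therefore obey
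\begin{equation}
R_k^{\rm lasing}\asymp R_k^{\rm passive}\prod_{i<j}(\omega_i-\omega_j)^2
\label{beta}
\end{equation}
on any compact range where the unsaturated gain exceeds 1. The symbol $\asymp$ means that the ratio lies between positive constants, at fixed $N$ and pump. A passive repulsion exponent $\beta$ becomes $\beta+2$. In particular, uncorrelated resonances give quadratic repulsion. Doublets inside one homogeneous line occur with positive probability, although Eq.~(\ref{rate}) has no energy exchange between modes. A doublet alone is therefore not evidence of such exchange.

We turn to the mean spacing. We model the center of a broad inhomogeneous line by a flat band of width $W$ with periodic boundary conditions. Put $\theta=2\pi\omega/W$ and $b=2\pi\gamma/W$. The line shape becomes
\begin{equation}
\ell(\theta)=\sum_{j}\frac{2b}{(\theta+2\pi j)^2+b^2}=\sum_ke^{-b|k|}e^{ik\theta},
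\end{equation}
and $d\mu=P\,dx\,d\theta/2\pi$ with $\int dx=1$. Lasing requires $P>1$.

In a small pumped region the field is a combination of $q$ fixed functions $\phi=(\phi_1,\dots,\phi_q)^T$. Thus $u_m=|a_m^\dagger\phi|^2$ with $|a_m|=1$. The vectors $\phi$ and $a_m$ are either all real or all complex. We assume $\int\phi\phi^\dagger dx=\mathbf 1$ and $|\phi(x)|^2=q$, so the average illumination is uniform. We also assume that $X\mapsto\phi^\dagger X\phi$ is injective on real symmetric or Hermitian matrices, respectively. The patterns then span a space of dimension $d=q(q+1)/2$ or $d=q^2$. Modes of uniform intensity have $d=1$. One-dimensional standing waves, $\phi=\sqrt2(\cos k_0x,\sin k_0x)^T$ over whole periods, have $d=3$.

The pairs $(\theta,a)$, with $a$ taken up to a phase, form a compact manifold of dimension $s=q$ (real) or $s=2q-1$ (complex). In both cases
\begin{equation}
(s+1)q=2d .
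\label{dim}
\end{equation}
The modes may be any list with distinct frequencies that is roughly uniform on this manifold. Precisely, for some fixed $c_0>0$, every ball of radius $r\in[N^{-c_0},1]$ must contain $\asymp Nr^s$ modes. Independent uniform draws satisfy this with probability tending to one, and the condition does not restrict short-range level statistics. The thresholds are independent, with density $p(\kappa)\asymp(\kappa-1)^{\alpha-1}$ near $\kappa=1$, where $\alpha>0$. For example, a $\chi^2$ leakage rate with $n_c$ degrees of freedom, added to a common absorption, gives $\alpha=n_c/2$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $W,\gamma,\phi,p$ and $P_0>1$. With probability tending to one as $N\to\infty$, the following hold for all $P\ge P_0$ at once.}

(a) \emph{The number of lasing modes is}
\begin{equation}
n=\frac{d\,W}{2\pi\alpha\gamma}\ln N+O\big(\sqrt{\ln N\,\ln\ln N}\big).
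\label{law}
\end{equation}
\emph{A fixed interval covering a fraction $\zeta$ of the band contains $[\zeta+o(1)]n$ of them.}

(b) \emph{For a constant $C$ and every integer $k\ne0$,}
\begin{equation}
\Big|\sum_mI_me^{-ik\theta_m}\Big|\le(\ln N)^C\,N^{-1/(2\alpha)}\,e^{b|k|}\sum_mI_m .
\end{equation}

(c) \emph{No gap between neighboring lasing frequencies exceeds $[2d+o(1)]\,W/n$.}
\medskip

The mechanism is as follows. The $k$th harmonic of the saturated gain is damped by $e^{-b|k|}$ when a hole is burned, and again when it is probed. The lowest thresholds differ by about $N^{-1/\alpha}$. Only harmonics up to a cutoff $K$ can compensate such differences, where
\begin{equation}
\lambda=\ln N,\qquad K=\frac{\lambda}{2\alpha b},\qquad \epsilon_0=e^{-2bK}=N^{-1/\alpha}.
\end{equation}
The gain thus has about $2dK$ adjustable components, which is the leading term of Eq.~(\ref{law}). We must show that it supports neither more nor fewer lines than this.

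The proof has five steps. We write $L=\lceil C_0\sqrt{\lambda\ln\lambda}\rceil$, with $C_0$ a large constant. For large $N$, the constants $C,c$ and those in the exponents of $\lambda^{O(1)}$ and $\lambda^{O(\lambda)}$ are independent of $N$, $P$ and $C_0$. Every exceptional event below is defined by the passive modes alone, which gives the uniformity in $P$. We twice use a standard fact \cite{gor}: a finite family of vectors contains a basis of its span in which every member has coefficients of modulus at most one. To see this, take the basis of largest volume and apply Cramer's rule.

First, we derive two deterministic bounds. Let $D=P/(1+S)$ be the saturated inversion, and let $\langle\cdot\rangle$ be the average over $x$ and $\theta$. The gain is $g_m=a_m^\dagger G(\theta_m)a_m$, where
\begin{equation}
G(\theta)=\int dx\,\phi\phi^\dagger\int\frac{d\theta'}{2\pi}\,\ell(\theta-\theta')D(x,\theta').
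\end{equation}
Put $H=G-\mathbf 1$. The mean of ${\rm tr}\,H$ is $q(\langle D\rangle-1)$. Equation (\ref{sum}) gives $\langle S\rangle=\sum_mI_m\le P-\langle D\rangle$, or $\langle1/D\rangle\le1-(\langle D\rangle-1)/P$. It follows that
\[
0\le\langle(D-1)^2/D\rangle\le(1-1/P)(\langle D\rangle-1).
\]
Hence $\langle D\rangle\ge1$ and $\langle1/D\rangle\le1$. Since $S-(P-1)=P(1-D)/D$, the Cauchy--Schwarz inequality yields
\begin{equation}
\langle|S-(P-1)|\rangle\le P\sqrt{\langle D\rangle-1}.
\label{flat}
\end{equation}

Each Lorentzian in $\ell$ has positive real part for $|{\rm Im}\,\theta|<b$. So $D$ is analytic in this strip and has positive real part there, at any pump. The $k$th Fourier coefficient of the positive function ${\rm Re}\,D(x,\theta+iy)$ is $D_k(x)\cosh ky$. Its modulus cannot exceed the mean $D_0(x)$. Letting $y\to b$ gives $|D_k|\le2D_0e^{-b|k|}$, and therefore
\begin{equation}
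\|G_k\|\le2q\langle D\rangle e^{-2b|k|}.
\label{decay}
\end{equation}
Power broadening does not change this decay rate.

Second, we show that the gain is clamped across the whole band. Let $\epsilon_1=(\lambda^{3s+1}/N)^{1/\alpha}$. A ball of radius $\lambda^{-3}/2$ lacks a mode with $\kappa_m-1\le\epsilon_1$ with probability at most $e^{-c\lambda}$, and $O(\lambda^{3s})$ such balls cover the manifold. We may thus assume that every $(\theta,a)$ lies within $\lambda^{-3}$ of such a low-loss mode.

We have $G(\theta)\ge(\min\ell)\,G_0$, and the top eigenvalue of $G_0$ is at least $\langle D\rangle$. Applying $g_m\le\kappa_m\le2$ to a low-loss mode near the top eigenvector gives $\langle D\rangle\le C$. By Eq.~(\ref{decay}), the Fourier series $H_M$ of $H$ truncated at degree $M$ obeys
\begin{equation}
\|H-H_M\|\le Ce^{-2bM},\qquad\|H'-H_M'\|\le CMe^{-2bM}.
\label{tail}
\end{equation}
Let $h=\max_\theta\|H(\theta)\|$, and suppose $h\ge\epsilon_0$. Bernstein's inequality for $H_M$, with $M=\lceil2K\rceil$, gives $\|H'\|\le C\lambda h$. The low-loss modes then force $H(\theta)\le h_+\mathbf 1$ everywhere, with $h_+=\epsilon_1+Ch/\lambda^2$. The matrix $h_+\mathbf 1-H$ is nonnegative and has mean trace at most $qh_+$. So the mean of $\|H\|$ is at most $(q+1)h_+$. On the other hand, $\|H\|\ge h/2$ on an arc of length $c/\lambda$, so this mean is at least $ch/\lambda$. Together these give $h\le C\lambda\epsilon_1$. Whether or not $h\ge\epsilon_0$, we conclude that
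\begin{equation}
\max_\theta\|H(\theta)\|\le\epsilon,\qquad \epsilon=\lambda^2\epsilon_1=\lambda^{O(1)}\epsilon_0 .
\label{clamp}
\end{equation}
Call a mode a candidate if $\kappa_m-1\le\epsilon$. Every lasing mode is a candidate. The modes are candidates independently, each with probability $\lambda^{O(1)}/N$.

Third, we bound $n$ from above. Let $\mathcal V$ be a fixed real space of functions of $(\theta,a)$ of dimension at most $J$. Let $J+j=O(\lambda)$, $\xi\le1$ and $\alpha'=\min(\alpha,1)$. We claim that
\begin{equation}
{\rm Prob}\big(\text{some $v\in\mathcal V$ fits $\kappa_m-1$ within $\xi\epsilon$ at $J+j$ candidates}\big)\le\lambda^{O(\lambda)}\xi^{\alpha'j}.
\label{fit}
\end{equation}
Fix the $J+j$ modes, and choose a basis of largest volume among their evaluation functionals on $\mathcal V$. Condition on the thresholds of the basis modes. A fit confines each remaining threshold to a known interval of length $2(J+1)\xi\epsilon$ inside $[1,1+\epsilon]$. Such an interval has probability at most $\lambda^{O(1)}\xi^{\alpha'}/N$, and at least $j$ thresholds remain. Each basis mode is a candidate with probability $\lambda^{O(1)}/N$. Summing over at most $N^{J+j}$ sets of modes proves Eq.~(\ref{fit}).

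Take $M=\lceil K\rceil+L$. The functions $a^\dagger H_M(\theta)a$ lie in a fixed space of dimension $J=d(2M+1)$. By Eqs.~(\ref{kkt}) and (\ref{tail}), one of them fits every lasing threshold, with $\xi=Ce^{-2bL}$. For $j=L$ the bound (\ref{fit}) is $\exp[O(\lambda\ln\lambda)-2b\alpha'L^2]$, which tends to zero when $C_0$ is large. Therefore $n\le2dK+O(L)$.

Fourth, we bound $n$ from below. By Eqs.~(\ref{flat}) and (\ref{clamp}), $\langle|S-(P-1)|\rangle\le P\sqrt\epsilon$. Define the weights $w_m=qI_m/(P-1)$. The $k$th Fourier coefficient of $S-(P-1)$ is $q^{-1}(P-1)e^{-b|k|}\phi^\dagger X_k\phi$, where $X_k$ is the matrix on the left of the next equation. The injectivity assumption gives
\begin{equation}
\Big\|\sum_mw_me^{-ik\theta_m}a_ma_m^\dagger-\delta_{k0}\mathbf 1\Big\|\le C\sqrt\epsilon\,e^{b|k|}.
\label{quad}
\end{equation}
Taking the trace proves (b).

Now take $M=\lfloor K\rfloor-L$. For $|k|\le M$ the right side of Eq.~(\ref{quad}) is at most $\eta=\lambda^Ce^{-bL}$. This number is smaller than any power of $1/\lambda$ and larger than any power of $1/N$. We show that a small set of candidates is unlikely to satisfy so many nearly exact equations.

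At most $CN^2\sigma$ pairs of modes have frequencies $\theta$ within $\sigma$ of each other. Choosing $\sigma$ as a large enough power of $1/\lambda$, we may assume that all candidates are $\sigma$-separated in $\theta$. We count the $\sigma$-separated sets of $n\le2dM-L$ modes that satisfy Eq.~(\ref{quad}) for some positive weights.

Put $Q=qM$ and $z_m=e^{i\theta_m}$, and form the columns $v_m=\sqrt{w_m}\,(a_m,z_ma_m,\dots,z_m^{M-1}a_m)\in\mathbb C^Q$. Equation (\ref{quad}) gives
\begin{equation}
\sum_mv_mv_m^\dagger=\mathbf 1+O(M\eta),\qquad\sum_mz_mv_mv_m^\dagger=\Omega+O(M\eta),
\label{pencil}
\end{equation}
where $\Omega$ is a fixed block shift matrix. In particular $n\ge Q$. Select a basis of largest volume among the $v_m$, and call its $Q$ modes basic. Let $V$ be the matrix of their columns and $Z$ the diagonal matrix of their $z_m$. Then $VV^\dagger\le\sum_mv_mv_m^\dagger\le nQ\,VV^\dagger$. Hence $\|V\|\le2$ and $\|V^{-1}\|\le\lambda^{O(1)}$.

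Specify the $n-Q$ nonbasic modes, and their weights rounded to multiples of $\eta$. The weights sum to at most $2q$, so there are at most $(3qN/\eta)^{n-Q}$ choices. By Eq.~(\ref{pencil}) these data determine $VV^\dagger$ and $VZV^\dagger$ up to an error $\lambda^{O(1)}\eta$. They therefore determine
\[
(VZV^\dagger)(VV^\dagger)^{-1}=VZV^{-1}
\]
to the same order. As in the matrix pencil method \cite{hua}, its eigenvalues and eigenvectors locate the basic modes.

To see this, let $(V,Z)$ and $(V',Z')$ be compatible with the same data. Let $v'$ be a column of $V'$ scaled to unit length, belonging to the mode $(z',a')$. Write $v'=Vy$, so that $\|y\|\ge1/2$. Then
\[
\|(Z-z')y\|=\|V^{-1}(VZV^{-1}-V'Z'V'^{-1})v'\|\le\lambda^{O(1)}\eta .
\]
So $z'$ is within $\lambda^{O(1)}\eta$ of some entry $z_j$ of $Z$. By the separation, $|y_i|\le\lambda^{O(1)}\eta$ for all $i\ne j$. The first block of $v'$ is $a'/\sqrt M$. It follows that $a'$ is within $\lambda^{O(1)}\eta$ of $a_j$, up to a phase. Once one compatible basic set is known, every member of any other thus lies in one of $Q$ balls of radius $\lambda^{O(1)}\eta$. This leaves at most $(\lambda^{O(1)}N\eta^s)^Q$ basic sets.

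A given set of $n$ modes consists of candidates with probability $(\lambda^{O(1)}/N)^n$. Using Eq.~(\ref{dim}), the probability that any of the counted sets does so is at most
\begin{equation}
\lambda^{O(\lambda)}\eta^{sQ-(n-Q)}=\lambda^{O(\lambda)}\eta^{2dM-n}\le\exp[O(\lambda\ln\lambda)-bL^2].
\end{equation}
The sum over $n\le2dM-L$ tends to zero when $C_0$ is large. Hence $n\ge2dK-O(L)$, and Eq.~(\ref{law}) follows.

Fifth, we locate the lines within the band. Return to $M=\lceil K\rceil+L$ and fix $\delta>0$. Let $\psi$ be a smooth function equal to 1 on $[-1,1]$ and to 0 outside $[-1-\delta,1+\delta]$. Put $\Phi(\theta)=\sum_k\psi(k/M)e^{ik\theta}$. For $M'=\lceil(2+\delta)M\rceil+1$ equidistant points $\vartheta_i$ we have the exact formula
\[
H_M(\theta)=\frac1{M'}\sum_iH_M(\vartheta_i)\Phi(\theta-\vartheta_i).
\]
Poisson summation gives $\Phi(\theta)=O(\lambda^{-B})$ for $\delta\le|\theta|\le\pi$ and every fixed $B$. On the interval in (a), we may drop the points farther than $\delta$ from it, with error $O(\lambda^{-B})\epsilon$. The remaining sum lies in a fixed space of dimension $[\zeta+O(\delta)]2dK$. Equation (\ref{fit}), with $j=\lceil\delta\lambda\rceil$ and $B$ large, shows that the interval holds at most $[\zeta+O(\delta)]2dK$ lasing modes. The same bound for the complementary interval, together with Eq.~(\ref{law}), gives the matching lower bound. Since $\delta$ is arbitrary, (a) is proved.

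For (c), take $M=\lfloor K\rfloor-L$, and shift $\theta$ so that a gap is $|\theta|<\theta_g$. Consider
\[
T(\theta)=(\cos\theta-\cos\theta_g)\,\frac{2}{M+1}\Big|\sum_{j=1}^M\sin\frac{\pi j}{M+1}\,e^{ij\theta}\Big|^2 .
\]
This polynomial has degree $M$, Fourier coefficients of modulus at most 2, and mean $\cos[\pi/(M+1)]-\cos\theta_g$. It is nonpositive at every lasing frequency, so $\sum_mw_mT(\theta_m)\le0$. By the trace of Eq.~(\ref{quad}), its mean is then at most $O(M\eta)$. Hence $2\theta_g\le[1+o(1)]2\pi/K$. As $n\sim2dK$, this proves (c) and completes Theorem 2.

Theorem 2 reproduces the saturation and the regularity seen in Ref.~\cite{cao}, and revises their interpretation. The mean spacing is
\begin{equation}
\frac Wn\simeq\frac{2\pi\alpha\gamma}{d\,\ln N}.
\end{equation}
It is independent of the pump and proportional to the homogeneous linewidth, but it tends to zero as passive modes are added. The approach is slow, since halving the spacing requires squaring $N$. Part (b) shows that the spectral autocorrelation function loses its harmonics $0<|k|<K-L$, so it can vary only on the scale of the spacing. Point patterns with this property are called stealthy, and are known to have bounded holes \cite{zha}. Part (c) is a quantitative version for the lasing lines. For $d=1$ the largest gap is asymptotically at most twice the mean, whereas for uncorrelated lines this ratio grows like $\ln n$.

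These results concern the steady state of Eq.~(\ref{rate}). They do not address the synchronization and antiphase oscillations of Refs.~\cite{cao,jia04}, and Eq.~(\ref{beta}) ceases to apply at separations where beating matters. Theorem 2 assumes a flat periodic band and a fixed number of field components. It is asymptotic, and its error term need not be small at the three or so eigenstates per linewidth simulated in Ref.~\cite{cao}.

In conclusion, spatial and spectral repulsion of lasing modes follow from a single Gram determinant. For overlapping modes with a common pattern, spectral hole burning adds 2 to the repulsion exponent. In a broad band the number of lasing lines equals, to leading order, the number of gain components that can resolve the lowest thresholds. This number grows as $\ln N$, with the coefficient given in Eq.~(\ref{law}).

\end{document}
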